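\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\W}{\mathcal W}
\newcommand{\Pp}{\mathcal P_p}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\HS}{\textup{($\mathscr H_{SDE}$)}}
\newcommand{\HO}{\textup{($\mathscr H_{0}$)}}
\newcommand{\HW}{\textup{($\mathscr H_{\omega}$)}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Tr}{Tr}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{hyp}{Assumption}
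\newtheorem{rmq}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{Ergodic distribution dependent BSDEs with arbitrary interaction:\\ exact solvability conditions and optimal long-time behavior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider ergodic BSDEs driven by a confined, uniformly elliptic McKean--Vlasov SDE whose drift and diffusion both depend on the law, with no smallness condition. We show that the ergodic BSDE is solvable for all drivers with modulus of continuity $\omega$ if and only if the laws approach an invariant measure fast enough for $\int_0^\infty\omega(\W(\mu_t,\mu^*))\dd t$ to be finite. We also find the exact conditions under which finite horizon BSDEs grow at the ergodic rate and converge exponentially, together with the optimal exponent. When these conditions fail, a centered form of the equation is still uniquely solvable. It describes the long-time behavior and gives an optimal ergodic control. These results extend those of Desbouis and Richou.
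\end{abstract}

{\small\textbf{Keywords:} McKean--Vlasov SDE, ergodic BSDE, long-time behavior, phase transition, ergodic control.}

\section{Introduction}

The subject of this paper is the distribution dependent ergodic backward stochastic differential equation (EBSDE)
\begin{equation}\label{ebsde}
Y_t=Y_T+\int_t^T\big(f(X^{x,\mu}_s,\mu_s,Z_s)-\lambda\big)\dd s-\int_t^TZ_s\dd W_s,\qquad 0\le t\le T<\infty ,
\end{equation}
whose unknowns are the processes $Y,Z$ and the real number $\lambda$. Here $W$ is a $d$-dimensional Brownian motion, $\mu_t=[X^\mu_t]$ is the law of the solution of the McKean--Vlasov SDE
\begin{equation}\label{mv}
\mathrm dX^\mu_t=b(X^\mu_t,\mu_t)\dd t+\sigma(X^\mu_t,\mu_t)\dd W_t,\qquad [X_0^\mu]=\mu ,
\end{equation}
and $X^{x,\mu}$ solves the decoupled equation
\begin{equation}\label{dec}
\mathrm dX^{x,\mu}_t=b(X^{x,\mu}_t,\mu_t)\dd t+\sigma(X^{x,\mu}_t,\mu_t)\dd W_t,\qquad X^{x,\mu}_0=x .
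\end{equation}
One of the main uses of \eqref{ebsde} is to describe, for large $T$, the finite horizon BSDE
\begin{equation}\label{bsde}
Y^{T,x,\mu}_t=g(X^{x,\mu}_T,\mu_T)+\int_t^Tf(X^{x,\mu}_s,\mu_s,Z^{T,x,\mu}_s)\dd s-\int_t^TZ^{T,x,\mu}_s\dd W_s .
\end{equation}

Without dependence on the law, EBSDEs go back to Fuhrman, Hu and Tessitore \cite{FHT}. Weakly dissipative drifts were treated by Debussche, Hu and Tessitore \cite{DHT}, the long-time behavior by Hu, Madec and Richou \cite{HMR}, and multiplicative noise by Hu and Lemonnier \cite{HL}. Equation \eqref{ebsde} is due to Desbouis and Richou \cite{DR}. For locally H\"older data they prove existence and uniqueness of a solution $Y_t=u(X_t^{x,\mu},\mu_t)$, the convergence $Y_0^{T,x,\mu}/T\to\lambda$, and the estimate
\begin{equation}\label{expo}
|Y_0^{T,x,\mu}-\lambda T-u(x,\mu)-\ell|\le CV(x,\mu)e^{-\alpha T},
\end{equation}
where $\ell\in\R$, $\alpha>0$ and $V$ is a polynomial weight. For smoother $b,\sigma$ they also prove the convergence of $Z_0^{T,x,\mu}$. They work in two regimes. In the first, $b$ is strongly dissipative and the Lipschitz constants of $\sigma$ and of $f$ in $z$ obey a smallness condition. In the second, $b$ is dissipative at large distance, $\sigma$ does not depend on the law, and the interaction is small. In both regimes the flow $(\mu_t)$ contracts exponentially.

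We remove these restrictions and determine what each conclusion requires of the flow. Besides regularity, we assume only that the noise is bounded and uniformly elliptic and that the drift is confining. An invariant measure $\mu^*$ then exists, but there may be several, and $(\mu_t)$ need not converge. Writing $\W$ for the Wasserstein distance, our results are as follows.
\begin{enumerate}
\item \emph{With no condition on the flow} and for merely measurable data, \eqref{ebsde} is well posed once $\lambda$ is replaced by the mean value $\Lambda(\mu_s)$ of the driver under $\mu_s$. Moreover $Y_0^{T,x,\mu}=\int_0^T\Lambda(\mu_t)\dd t+O(1)$, and $Z_0^{T,x,\mu}$ always converges exponentially (Theorems \ref{thm:centered} and \ref{thm:ltb0}).
\item $Y_0^{T,x,\mu}/T\to\Lambda(\mu^*)$ for all H\"older drivers \emph{if and only if} $\frac1T\int_0^T\W(\mu_t,\mu^*)\dd t\to0$. This condition is necessary even if only Lipschitz drivers that do not depend on the law are allowed (Theorem \ref{thm:ltb1}).
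\item The EBSDE \eqref{ebsde} is solvable for all drivers with modulus of continuity $\omega$ \emph{if and only if}
\begin{equation}\label{crit}
\int_0^\infty\omega\big(\W(\mu_t,\mu^*)\big)\dd t<\infty
\end{equation}
for every $\mu$. In general, \eqref{crit} describes the largest set of initial laws containing $\mu^*$ on which solvability holds (Theorem \ref{thm:main}, our main result).
\item Estimate \eqref{expo} holds for all H\"older data \emph{if and only if} $\mu_t\to\mu^*$ exponentially, uniformly on bounded sets (Corollary \ref{cor:exp}). If the laws converge at rate $\gamma$, the data are $\epsilon$-H\"older, and the classical BSDE obtained by freezing the law at $\mu^*$ converges at rate $\kappa_*$, then the error at a given $(x,\mu)$ decays at rate $(\kappa_*^{-1}+(\epsilon\gamma)^{-1})^{-1}$. This rate is optimal for all values of $\kappa_*,\gamma,\epsilon$ (Theorem \ref{thm:ltb2} and Example \ref{ex:rate}).
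\end{enumerate}

\textbf{Comparison with other works.}
Our assumptions contain both regimes of \cite{DR} when $\sigma$ is uniformly elliptic, which \cite{DR} requires for the uniqueness of $(Y,Z)$ and for \eqref{expo}. Remark \ref{rmq:DR} gives the details, including two points of \cite{DR} that we do not recover. As in \cite{DR}, the control in Section \ref{sec:ocp} does not act on the law. For controlled laws under strong dissipativity, see Bao and Tang \cite{BT} and Fuhrman and Rud\`a \cite{FR}.

For fixed $\mu$, equation \eqref{ebsde} has time dependent coefficients. Cohen and Fedyashov \cite{CF} treat periodic coefficients. The idea of replacing $\lambda t$ by a deterministic function of time appears in Lin, Lise and Touzi \cite{LLT}. They allow path dependence, but assume additive noise, strong dissipativity and a Lipschitz driver bounded at $z=0$. The linear counterpart is the theory of principal Floquet bundles \cite{HP}.

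Our contraction estimate, Lemma \ref{lem:harris}, follows the proof of Harris' theorem by Hairer and Mattingly \cite{HM}. Nonlinear versions of that argument are given by Shen, Stannat and Obermayer \cite{SSO} and by Zhao and Zhao \cite{ZZ}. We apply it in the variable $x$ only, along a given flow of laws, and this is why the size of the interaction plays no role. The main contributions here are the necessary and sufficient conditions and the optimal rate.

\textbf{Organization.}
Section \ref{sec:sde} collects estimates on the forward equation. Section \ref{sec:ebsde} treats existence and uniqueness. Section \ref{sec:ltb} contains the long-time results and examples, and Section \ref{sec:ocp} the application to control. The Appendix proves some standard facts on finite horizon BSDEs.

\textbf{Notations.}
Fix $q\ge0$ and $r\in[1,2]$, and let $p=2q+2$. We put $\|\mu\|_k^k=\int|x|^k\mu(\mathrm dx)$. The set $\Pp$ of probability measures on $\R^d$ with $\|\mu\|_p<\infty$ carries the Wasserstein distance $\W=\W_r$. A subset of $\Pp$ is called \emph{bounded} if $\|\cdot\|_p$ is bounded on it. Gradients and $z$ are row vectors, $\nabla=\nabla_x$, matrices carry the Frobenius norm, and $\mathcal L_\mu\phi=\nabla\phi\,b(\cdot,\mu)+\frac12\Tr(\sigma\sigma^\top(\cdot,\mu)\nabla^2\phi)$. Let
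\[
V(x,\mu)=1+|x|^{q+1}+\|\mu\|_p^{q+1}.
\]
For a function $h$ on $\R^d\times\Pp$ we set
\[
\|h\|_\mu=\sup_x\frac{|h(x,\mu)|}{V(x,\mu)},\qquad
\osc_\mu h=\sup_{x,y}\frac{|h(x,\mu)-h(y,\mu)|}{V(x,\mu)+V(y,\mu)},\qquad
\av h(\mu)=\int h(x,\mu)\,\mu(\mathrm dx).
\]
We write $\mathscr B$ for the space of Borel functions $h$ with $\|h\|_\mu<\infty$ for each $\mu$. Since $\av V(\mu)\le2V(0,\mu)$, we have, for any function $\Gamma$ of $\mu$ alone,
\begin{equation}\label{oscnorm}
\osc_\mu h\le\|h-\Gamma\|_\mu,\qquad \|h-\av h\|_\mu\le3\osc_\mu h .
\end{equation}
Constants $C$ depend on the data but, unless stated otherwise, not on the time, space or measure variables.

\section{The forward McKean--Vlasov SDE}\label{sec:sde}

The following assumption is in force throughout the paper.

\begin{hyp}[$\mathscr H_{SDE}$]
The function $b(\cdot,\mu)$ is locally Lipschitz, uniformly for $\mu$ in bounded sets. There are $K_0,\sigma_0,\eta>0$ such that, for all $x,x'\in\R^d$ and $\mu,\mu'\in\Pp$:
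\begin{enumerate}
\item $(x-x')\cdot(b(x,\mu)-b(x',\mu))\le K_0|x-x'|^2$ and $|b(x,\mu)-b(x,\mu')|\le K_0\W(\mu,\mu')$;
\item $\sigma$ is $\R^{d\times d}$-valued, $\|\sigma\|\le K_0$, $\sigma\sigma^\top\ge\sigma_0^2I_d$ and $\|\sigma(x,\mu)-\sigma(x',\mu')\|\le K_0(|x-x'|+\W(\mu,\mu'))$;
\item $x\cdot b(x,\delta_0)\le K_0-\eta|x|^2$ and $\int x\cdot b(x,\mu)\,\mu(\mathrm dx)\le K_0-\eta\|\mu\|_2^2$.
\end{enumerate}
\end{hyp}

No relation between the constants is imposed. The last inequality, whose left side may be $-\infty$, keeps the mass from escaping to infinity. Up to the values of the constants, it follows from the others if $b(x,\mu)-b(x,\delta_0)$ is bounded, or if $x\cdot b(x,\delta_0)/|x|^2\to-\infty$.

Equations \eqref{mv} and \eqref{dec} are well posed (see \cite{W18}). We have $(\mu_t)_s=\mu_{t+s}$ and $\mu_t=\int[X_t^{x,\mu}]\,\mu(\mathrm dx)$, and $t\mapsto\mu_t$ is continuous. A measure $\mu^*\in\Pp$ is \emph{invariant} if $\mu^*_t=\mu^*$ for all $t$. A nonempty Borel set $\D\subset\Pp$ is \emph{stable} if $\mu\in\D$ implies $\mu_t\in\D$ for all $t$.

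Fix $K\ge0$, which will be the Lipschitz constant of $f$ in $z$. The letter $\beta$ always denotes a progressively measurable $\R^d$-valued process with $|\beta|\le K$. On any finite horizon, $\P^\beta$ is the Girsanov probability under which $W-\int_0^\cdot\beta_s\dd s$ is a Brownian motion. All constants are uniform in $\beta$. Changing the probability does not change the deterministic flow $(\mu_t)$ in \eqref{dec}.

\begin{prop}\label{prop:mom}
With $c=(q+1)\eta/2$ we have, for all $t\ge0$,
\begin{equation}\label{lyap}
\E^\beta\big[V(X_t^{x,\mu},\mu_t)^2\big]^{1/2}\le C\big(1+e^{-ct}V(x,\mu)\big).
\end{equation}
For $t\in[0,1]$,
\begin{equation}\label{sync}
\W(\mu_t,\mu'_t)\le C\W(\mu,\mu'),\qquad
\E^\beta\big[|X_t^{x,\mu}-X_t^{x',\mu'}|^2\big]^{1/2}\le C\big(|x-x'|+\W(\mu,\mu')\big).
\end{equation}
The closure of each orbit $\{\mu_t:t\ge0\}$ is compact and bounded. The set of invariant measures is nonempty and bounded.
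\end{prop}

\begin{proof}
It\^o's formula and the last inequality of \HS{} give, for some $R_2>0$,
\begin{equation}\label{m2}
\|\mu_t\|_2^2\le e^{-2\eta t}\|\mu\|_2^2+R_2(1-e^{-2\eta t}).
\end{equation}
We also have $x\cdot b(x,\mu)\le K_0-\eta|x|^2+K_0|x|\|\mu\|_2$, and $\sigma\beta$ is bounded. For $k\ge2$, It\^o's formula and Young's inequality therefore give
\begin{equation}\label{mk}
\E^\beta|X_t^{x,\mu}|^k\le e^{-k\eta t/2}|x|^k+C_k\int_0^te^{-k\eta(t-s)/2}(1+\|\mu_s\|_2^k)\dd s
\le C_k'\big(1+e^{-k\eta t/2}(|x|^k+\|\mu\|_2^k)\big).
\end{equation}
In both computations the drift terms are bounded above by integrable quantities, so localization and Fatou's lemma apply. Taking $k=p$, and integrating against $\mu$ with $\beta=0$ to bound $\|\mu_t\|_p$, we obtain \eqref{lyap}.

For $t\le1$, It\^o's formula and Gronwall's lemma give
\[
\E^\beta|X_t^{x,\mu}-X_t^{x',\mu'}|^2\le C|x-x'|^2+C\int_0^t\W(\mu_s,\mu_s')^2\dd s .
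\]
Take $\beta=0$, raise to the power $r/2$ and integrate against an optimal coupling of $\mu$ and $\mu'$. This yields $\W(\mu_t,\mu'_t)^2\le C\W(\mu,\mu')^2+C\int_0^t\W(\mu_s,\mu'_s)^2\dd s$, and \eqref{sync} follows by Gronwall's lemma.

Let $n(x)=1+|x|+\|\mu\|_2$. By \eqref{mk} with $k=2$ and $k=4$,
\[
\sup_t\int_{|y|>R}|y|^2\mu_t(\mathrm dy)\le C\int\min(n^2,n^4R^{-2})\dd\mu\longrightarrow0\qquad(R\to\infty).
\]
So the orbit is relatively compact for $\W_2$, hence for $\W$. Its closure is bounded by \eqref{lyap} and Fatou's lemma.

By \eqref{m2} and the first inequality in \eqref{mk}, the set $\{\mu:\|\mu\|_2^2\le R_2,\ \|\mu\|_{2p}\le R\}$ is stable for large $R$. It is convex and weakly compact, and $\W$ metrizes its weak topology. By the Schauder--Tychonoff theorem, the fixed points of $\mu\mapsto\mu_{2^{-j}}$ in this set form a nonempty compact set, and these sets decrease with $j$. A common point is invariant. Finally, letting $t\to\infty$ in \eqref{lyap} bounds all invariant measures.
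\end{proof}

\begin{prop}\label{prop:ent}
\begin{enumerate}
\item For $h\in\mathscr B$ and $t>0$, the function $P_th(x,\mu)=\E[h(X^{x,\mu}_t,\mu_t)]$ satisfies
\begin{equation}\label{grad}
|P_th(x,\mu)-P_th(y,\mu)|\le C(t\wedge1)^{-1/2}\|h\|_{\mu_t}\big(V(x,\mu)+V(y,\mu)\big)|x-y|.
\end{equation}
\item For $\tau\ge1$ and $R>0$ there is $\delta\in(0,1)$ with the following property. For all $\mu,\beta,\beta'$ and $|x-y|\le R$, the law of $X_\tau^{x,\mu}$ under $\P^\beta$ and the law of $X_\tau^{y,\mu}$ under $\P^{\beta'}$ have a coupling whose components agree with probability at least $\delta$.
\end{enumerate}
\end{prop}

\begin{proof}
We use Wang's log-Harnack inequality \cite[Theorem 1.1(1)]{W11}. It concerns nonexplosive SDEs with time dependent, locally Lipschitz coefficients such that $\sigma\sigma^\top\ge\sigma_0^2I_d$ and
\[
\|\sigma(t,x)-\sigma(t,y)\|^2+2(x-y)\cdot(b(t,x)-b(t,y))\le K_1|x-y|^2 .
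\]
It states that $\E\log\phi(X_t^y)\le\log\E\phi(X_t^x)+K_1|x-y|^2/(2\sigma_0^2(1-e^{-K_1t}))$ for bounded Borel $\phi\ge1$. Let $\pi=[X_t^{y,\mu}]$ and $\pi'=[X_t^{x,\mu}]$. The variational formula for relative entropy gives
\[
\Ent(\pi|\pi')\le C|x-y|^2/(t\wedge1).
\]
We recall from \cite[Section 2.4]{Ts} that $\int(\sqrt{\mathrm d\pi}-\sqrt{\mathrm d\pi'})^2\le\Ent(\pi|\pi')$ and that $\pi'(A)+\pi(A^c)\ge\frac12e^{-\Ent(\pi|\pi')}$ for all Borel sets $A$.

The first inequality and Cauchy--Schwarz give $|\pi(\phi)-\pi'(\phi)|^2\le2(\pi(\phi^2)+\pi'(\phi^2))\Ent(\pi|\pi')$. With \eqref{lyap}, this proves \eqref{grad}.

On $\mathcal F_\tau$ we have $\E[\mathrm d\P/\mathrm d\P^\beta]\le e^{K^2\tau}$, so $\P(E)^2\le e^{K^2\tau}\P^\beta(E)$ for every $E\in\mathcal F_\tau$. Hence, for every Borel set $A$,
\[
\P^\beta(X_\tau^{x,\mu}\in A)+\P^{\beta'}(X_\tau^{y,\mu}\notin A)\ge\tfrac18e^{-K^2\tau-2CR^2}=:\delta .
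\]
A maximal coupling therefore has the required property.
\end{proof}

\section{The ergodic distribution dependent BSDE}\label{sec:ebsde}

A \emph{modulus} is a continuous, concave, nondecreasing function $\omega:\R_+\to[0,1]$ with $\omega(0)=0$ and $\omega(1)=1$. The main examples are $\omega_\epsilon(s)=(s\wedge1)^\epsilon$ for $\epsilon\in(0,1]$. Every modulus is subadditive and satisfies, for $\alpha,s\ge0$ and random variables $\xi\ge0$,
\begin{equation}\label{mod}
\omega(s)\ge s\wedge1,\qquad\omega(\alpha s)\le(1+\alpha)\omega(s),\qquad\E[\omega(\xi)^2]^{1/2}\le2\omega\big(\E[\xi^2]^{1/2}\big).
\end{equation}
We write $g\in\mathscr C_\omega$ if $g$ is Borel and, for some $M$, $|g|\le MV$ and
\begin{equation}\label{reg}
|g(x,\mu)-g(x',\mu')|\le M\big(V(x,\mu)+V(x',\mu')\big)\,\omega\big(|x-x'|+\W(\mu,\mu')\big).
\end{equation}

\begin{hyp}[$\mathscr H_0$]
The driver $f$ is Borel, $K$-Lipschitz in $z$, and $|f(x,\mu,0)|\le MV(x,\mu)$, for some $K,M\ge0$.
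\end{hyp}

\begin{hyp}[$\mathscr H_\omega$]
\HO{} holds and $f(\cdot,\cdot,z)$ satisfies \eqref{reg} uniformly in $z$.
\end{hyp}

From now on \HO{} always holds. For $h\in\mathscr B$, let $S_Th(x,\mu)$ be the value $Y_0^{T,x,\mu}$ of \eqref{bsde} with $g=h$. The function $S_Th(\cdot,\mu)$ depends only on $h(\cdot,\mu_T)$, and $S_T(h+\Gamma)(x,\mu)=S_Th(x,\mu)+\Gamma(\mu_T)$ when $\Gamma$ does not depend on $x$. The next lemma is proved in the Appendix.

\begin{lem}\label{lem:S}
Let $h,h'\in\mathscr B$.
\begin{enumerate}
\item $(S_T)_{T\ge0}$ is a semigroup on $\mathscr B$. For each $\mu$, the function $U(t,x)=S_{T-t}h(x,\mu_t)$ belongs to the parabolic Sobolev space $W^{1,2}_{n,\mathrm{loc}}([0,T)\times\R^d)$ for all $n<\infty$, has a continuous gradient, and solves
\begin{equation}\label{pde}
\partial_tU+\mathcal L_{\mu_t}U+f\big(x,\mu_t,\nabla U\sigma(x,\mu_t)\big)=0\quad\text{a.e.}
\end{equation}
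The solution of \eqref{bsde} with $g=h$ is $Y_t=U(t,X^{x,\mu}_t)$, $Z_t=\nabla U(t,X^{x,\mu}_t)\sigma(X^{x,\mu}_t,\mu_t)$.
\item For each $(T,x,\mu)$ there is $\beta$ such that $(S_Th-S_Th')(x,\mu)=\E^\beta[(h-h')(X_T^{x,\mu},\mu_T)]$. Hence
\begin{equation}\label{lip}
|S_Th-S_Th'|(x,\mu)\le C\big(1+e^{-cT}V(x,\mu)\big)\|h-h'\|_{\mu_T}.
\end{equation}
\item We have $\|S_t0\|_\mu\le C$ for $t\le1$, and
\begin{equation}\label{smooth}
\|\nabla S_10\|_\mu\le C,\qquad\|\nabla(S_1h-S_1h')\|_\mu\le C\osc_{\mu_1}(h-h').
\end{equation}
\end{enumerate}
\end{lem}

A \emph{solution of the EBSDE on a stable set $\D$} is a triple $(u,\zeta,\lambda)$, with $u,\zeta$ Borel on $\R^d\times\D$ and $\lambda\in\R$, such that for all $(x,\mu)\in\R^d\times\D$:
\begin{itemize}
\item $\sup_{t\ge0}\|u\|_{\mu_t}<\infty$;
\item $Y_t=u(X_t^{x,\mu},\mu_t)$ and $Z_t=\zeta(X_t^{x,\mu},\mu_t)$ satisfy \eqref{ebsde}, with $\E\int_0^T|Z_t|^2\dd t<\infty$ for all $T$.
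\end{itemize}
The first condition is weaker than the bound $|u|\le CV$ used in \cite{DR}. By uniqueness for \eqref{bsde}, the second implies $S_Tu=u+\lambda T$ on $\R^d\times\D$ for all $T$. Conversely, by Lemma \ref{lem:S}, this identity implies the second condition with $\zeta=\nabla u\,\sigma$.

\subsection{Under the assumption \texorpdfstring{$\mathscr H_0$}{H0}}

\begin{lem}\label{lem:harris}
There is $\kappa>0$ such that $\osc_\mu(S_Th-S_Th')\le Ce^{-\kappa T}\osc_{\mu_T}(h-h')$ for all $h,h'\in\mathscr B$, $\mu\in\Pp$ and $T\ge0$.
\end{lem}

\begin{proof}
By \eqref{lyap} there are $\tau\ge1$ and $B>0$ with $\E^\beta V(X_\tau^{x,\mu},\mu_\tau)\le\frac14V(x,\mu)+B$. Take $\delta$ from Proposition \ref{prop:ent} with $R=8B$, and put $\theta=\delta/(4B)$. The seminorm
\[
|w|_\mu=\sup_{x,y}\frac{|w(x,\mu)-w(y,\mu)|}{1+\theta V(x,\mu)+\theta V(y,\mu)}
\]
is equivalent to $\osc_\mu$, uniformly in $\mu$. Let $w=h-h'$, $\tilde w=S_\tau h-S_\tau h'$ and $\Sigma=V(x,\mu)+V(y,\mu)$. Lemma \ref{lem:S} provides a process $\beta$ for $x$ and a process $\beta'$ for $y$. For any coupling $(\xi,\xi')$ of the two corresponding laws at time $\tau$,
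\[
|\tilde w(x,\mu)-\tilde w(y,\mu)|\le\E|w(\xi,\mu_\tau)-w(\xi',\mu_\tau)|\le|w|_{\mu_\tau}\big(\P(\xi\ne\xi')+\tfrac14\theta\Sigma+2\theta B\big).
\]
If $\Sigma\le8B$, then $|x-y|\le R$. For a suitable coupling the last factor is then at most
\[
1-\tfrac\delta2+\tfrac14\theta\Sigma\le(1-\tfrac\delta2)(1+\theta\Sigma).
\]
If $\Sigma>8B$, then $\theta\Sigma>2\delta$ and the factor is at most $1+\frac12\theta\Sigma\le\frac{1+\delta}{1+2\delta}(1+\theta\Sigma)$.

Thus $|\tilde w|_\mu\le e^{-\kappa\tau}|w|_{\mu_\tau}$ for some $\kappa>0$ independent of $\mu$. We iterate this inequality, and use \eqref{lip} and \eqref{oscnorm} on the remaining interval of length less than $\tau$.
\end{proof}

\begin{thm}\label{thm:centered}
Assume \HS{} and \HO.
\begin{enumerate}
\item There is $v\in\mathscr B$, of class $\mathscr C^1$ in $x$, with $\av v=0$ and $|v|+|\nabla v|\le CV$, which has the following property. Put
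\[
\bar\zeta=\nabla v\,\sigma,\qquad\Lambda(\mu)=\int f\big(x,\mu,\bar\zeta(x,\mu)\big)\mu(\mathrm dx),\qquad A_T(\mu)=\int_0^T\Lambda(\mu_t)\dd t .
\]
Then $S_Tv=v+A_T$ for all $T$. Equivalently, $Y_t=v(X_t^{x,\mu},\mu_t)$ and $Z_t=\bar\zeta(X_t^{x,\mu},\mu_t)$ solve the centered equation
\begin{equation}\label{centered}
Y_t=Y_T+\int_t^T\big(f(X^{x,\mu}_s,\mu_s,Z_s)-\Lambda(\mu_s)\big)\dd s-\int_t^TZ_s\dd W_s,\qquad0\le t\le T<\infty.
\end{equation}
\item Let $v'\in\mathscr B$ and $\mu\in\Pp$. If $\sup_t\|v'\|_{\mu_t}<\infty$ and $(S_Tv'-v')(\cdot,\mu)$ is constant for each $T$, then $(v'-v)(\cdot,\mu)$ is constant. In particular $v$ is unique.
\item The EBSDE has a solution with constant $\lambda$ on a stable set $\D$ if and only if
\begin{equation}\label{cobound}
\sup_{T\ge0}|A_T(\mu)-\lambda T|<\infty\quad\text{for every }\mu\in\D.
\end{equation}
The solutions are given by $u=v+\Gamma$, where $\Gamma:\D\to\R$ is Borel and $\Gamma(\mu)-\Gamma(\mu_T)=A_T(\mu)-\lambda T$ for all $\mu,T$. In particular $\lambda$ and the process $Z$ are unique.
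\end{enumerate}
\end{thm}

\begin{proof}
\underline{\textbf{Existence.}}
Let $v_T=S_T0-\av{S_T0}$. For $s\le1$, \eqref{oscnorm} and Lemma \ref{lem:harris} give
\[
\|v_{T+s}-v_T\|_\mu\le3\osc_\mu(S_TS_s0-S_T0)\le Ce^{-\kappa T}.
\]
Since $v_0=0$, there is a Borel function $v$ with $\av v=0$, $|v|\le CV$ and $|v_T-v|\le CVe^{-\kappa T}$. Next,
\begin{equation}\label{Alim}
(S_tv_T-v_{T+t})(x,\mu)=\av{S_{T+t}0}(\mu)-\av{S_T0}(\mu_t)
\end{equation}
does not depend on $x$. By \eqref{lip}, it converges to $S_tv-v$ with an error at most $CVe^{-\kappa T}$. So $S_tv=v+\tilde A_t$ for a function $\tilde A_t$ of $\mu$ alone. In particular $\nabla v=\nabla S_1v$ exists, is continuous in $x$, and is bounded by $CV$ by \eqref{smooth}.

By Lemma \ref{lem:S}, the BSDE with terminal function $v$ has $Z_t=\bar\zeta(X_t^{x,\mu},\mu_t)$. Taking expectations in this BSDE gives
\[
v(x,\mu)+\tilde A_T(\mu)=\E\Big[v(X_T^{x,\mu},\mu_T)+\int_0^Tf\big(X_t^{x,\mu},\mu_t,\bar\zeta(X_t^{x,\mu},\mu_t)\big)\dd t\Big].
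\]
Integrate against $\mu(\mathrm dx)$. Since $\av v(\mu)=\av v(\mu_T)=0$, we get $\tilde A_T=A_T$.

\underline{\textbf{Uniqueness.}}
By Lemma \ref{lem:harris}, $\osc_\mu(v'-v)=\osc_\mu(S_Tv'-S_Tv)\le Ce^{-\kappa T}\|v'-v\|_{\mu_T}$, which tends to $0$.

\underline{\textbf{Solvability of the EBSDE.}}
If $(u,\zeta,\lambda)$ is a solution on $\D$, then $u=v+\Gamma$ by part 2, and $\Gamma$ is bounded along each orbit. The identity $S_Tu=u+\lambda T$ then reads $\Gamma(\mu)-\Gamma(\mu_T)=A_T(\mu)-\lambda T$, which gives \eqref{cobound}. Conversely, assume \eqref{cobound} and put $\Gamma=\limsup_{T\to\infty}(A_T-\lambda T)$, as in the Gottschalk--Hedlund theory of bounded cocycles \cite{GH}. Since $A_{T+s}(\mu)=A_T(\mu)+A_s(\mu_T)$, this function satisfies the required identity. By \eqref{cobound}, any function satisfying the identity is bounded along orbits, so it gives a solution.
\end{proof}

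\subsection{Under the assumption \texorpdfstring{$\mathscr H_\omega$}{Hw}}

Condition \eqref{cobound} decides solvability for a single driver. We now turn it into a condition on the flow alone. Fix an invariant measure $\mu^*$ and a modulus $\omega$, and set
\[
D(\mu,\mu')=\sum_{k=0}^\infty\omega\big(\W(\mu_k,\mu_k')\big),\qquad D(\mu)=D(\mu,\mu^*),\qquad\D_\omega=\{\mu\in\Pp:D(\mu)<\infty\}.
\]
By \eqref{sync} and \eqref{mod},
\begin{equation}\label{slow}
\omega\big(\W(\mu_{t+s},\mu'_{t+s})\big)\le C\omega\big(\W(\mu_t,\mu'_t)\big),\qquad t\ge0,\ s\in[0,1].
\end{equation}
So the integral $I$ in \eqref{crit} satisfies $I/C\le D(\mu)\le1+CI$, and $\D_\omega$ is the set where \eqref{crit} holds. Also $D(\mu_t)\le CD(\mu_{\lfloor t\rfloor})$. Hence $\D_\omega$ is stable, and for $\mu\in\D_\omega$ the function $t\mapsto D(\mu_t)$ is bounded and tends to $0$.

\begin{thm}\label{thm:main}
Assume \HS.
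\begin{enumerate}
\item For every driver satisfying \HW, the EBSDE has a solution $(u,\bar\zeta,\lambda)$ on $\D_\omega$, with $\lambda=\Lambda(\mu^*)$ and $u(0,\mu^*)=0$. The function $u$ is $\mathscr C^1$ in $x$, and
\begin{gather}
|u(x,\mu)|\le C\big(V(x,\mu)+D(\mu)\big),\qquad|\nabla u|\le CV,\label{ubound}\\
|u(x,\mu)-u(x,\mu')|\le C\big(V(x,\mu)+V(x,\mu')\big)D(\mu,\mu').\label{ureg}
\end{gather}
The constant $\lambda$ and the process $Z$ are unique, and $u$ is the only solution such that $u(0,\mu_t)\to0$ for all $\mu\in\D_\omega$.
\item If $\D$ is a stable set containing $\mu^*$ on which the EBSDE is solvable for every driver satisfying \HW, then $\D\subset\D_\omega$.
\item The EBSDE is solvable on $\Pp$ for every driver satisfying \HW{} if and only if \eqref{crit} holds for every $\mu$. It has a solution with $|u|\le CV$ for every such driver if and only if the integral in \eqref{crit} is bounded on bounded sets.
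\end{enumerate}
\end{thm}

The proof rests on the following estimate, whose constant does not depend on the horizon. Synchronously coupled trajectories may separate exponentially fast. We therefore couple them only on intervals of length one, and propagate each error with Lemma \ref{lem:S}(2).

\begin{prop}\label{prop:stab}
Assume \HW{} and let $g\in\mathscr C_\omega$. Then, for all $T\ge0$,
\[
|S_Tg(x,\mu)-S_Tg(x,\mu')|\le C\sum_{k=0}^{\lfloor T\rfloor}\omega\big(\W(\mu_k,\mu'_k)\big)\Big(1+e^{-ck}\big(V(x,\mu)+V(x,\mu')\big)\Big).
\]
\end{prop}

\begin{proof}
\emph{Step 1: regularity in $x$.} By \eqref{lip}, $\|S_tg-S_tv\|_\mu\le C$, so $\osc_\mu S_tg\le C$ for all $t$ and $\mu$. By \eqref{smooth}, $|\nabla S_tg|\le CV$ for $t\ge1$. Since $V$ is convex in $x$ and $s\wedge1\le\omega(s)$, we get, for all integers $j\ge0$,
\begin{equation}\label{xreg}
|S_jg(x,\mu)-S_jg(y,\mu)|\le C\big(V(x,\mu)+V(y,\mu)\big)\omega(|x-y|).
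\end{equation}
The case $j=0$ is the assumption on $g$.

\emph{Step 2: one time step.} Let $\nu,\nu'\in\Pp$ and $t\le1$. Let $\phi=S_jg(\cdot,\nu'_t)$, regarded as a function of $x$ alone. We claim that
\begin{equation}\label{onestep}
|S_t\phi(y,\nu)-S_t\phi(y,\nu')|\le C\big(V(y,\nu)+V(y,\nu')\big)\omega\big(\W(\nu,\nu')\big).
\end{equation}
Write $X=X^{y,\nu}$ and $X'=X^{y,\nu'}$, and let $Z,Z'$ come from the two BSDEs. Choose $\beta$ such that $f(X_s,\nu_s,Z_s)-f(X_s,\nu_s,Z'_s)=(Z_s-Z'_s)\beta_s$. The difference in \eqref{onestep} then equals
\[
\E^\beta\Big[\phi(X_t)-\phi(X'_t)+\int_0^t\big(f(X_s,\nu_s,Z'_s)-f(X'_s,\nu'_s,Z'_s)\big)\dd s\Big].
\]
Apply \eqref{xreg}, \HW{} and the Cauchy--Schwarz inequality. The weights are controlled by \eqref{lyap}, using $V(X_t,\nu'_t)\le V(X_t,\nu_t)+V(0,\nu'_t)$. The moduli are controlled by \eqref{sync} and \eqref{mod}. This proves \eqref{onestep}.

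\emph{Step 3: telescoping.} Let $n=\lfloor T\rfloor$. For $0\le j\le n$ put $\phi_j=S_jg(\cdot,\mu'_{T-j})$ and $F_j=S_{T-j}\phi_j(x,\mu)$. Set
\[
e(s)=\omega\big(\W(\mu_s,\mu'_s)\big)\Big(1+e^{-cs}\big(V(x,\mu)+V(x,\mu')\big)\Big).
\]
By Lemma \ref{lem:S}(2), \eqref{reg} and \eqref{lyap}, we have $|S_Tg(x,\mu)-F_0|\le Ce(T)$. Now let $j<n$ and $s=T-j-1$. Then $\phi_{j+1}=S_1\phi_j(\cdot,\mu'_s)$ and $F_j=S_s(S_1\phi_j)(x,\mu)$. Hence, for some $\beta$,
\[
|F_j-F_{j+1}|=\big|\E^\beta\big[S_1\phi_j(X_s^{x,\mu},\mu_s)-S_1\phi_j(X_s^{x,\mu},\mu'_s)\big]\big|\le Ce(s)
\]
by \eqref{onestep} and \eqref{lyap}. Finally $S_Tg(x,\mu')=S_{T-n}\phi_n(x,\mu')$, so \eqref{onestep} gives $|F_n-S_Tg(x,\mu')|\le Ce(0)$. We add these bounds and use $e(s)\le Ce(\lfloor s\rfloor)$, which follows from \eqref{slow}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\underline{\textbf{Existence.}}
Let $\lambda=\Lambda(\mu^*)$ and $v^*(x)=v(x,\mu^*)-v(0,\mu^*)$. Since $V(x,\mu^*)\le CV(x,\mu)$, the bounds on $v$ and $\nabla v$ show that $v^*\in\mathscr C_\omega$. Put $u_T=S_Tv^*-\lambda T$. Then $u_t(\cdot,\mu^*)=v^*$, so Proposition \ref{prop:stab} gives $\|u_t-v^*\|_\mu\le CD(\mu)$ for all $t$. By \eqref{lip},
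\[
\|u_{T+t}-u_T\|_\mu=\|S_Tu_t-S_Tv^*\|_\mu\le CD(\mu_T).
\]
Hence $u_T$ converges to a Borel function $u$, in the norm $\|\cdot\|_\mu$, for each $\mu\in\D_\omega$. Passing to the limit in $S_tu_T=u_{T+t}+\lambda t$ gives $S_tu=u+\lambda t$.

Proposition \ref{prop:stab} gives \eqref{ureg}. With $\mu'=\mu^*$ it also gives the first bound in \eqref{ubound}, because $\omega\le1$ and $\sum_ke^{-ck}<\infty$. So $u$ is a solution, and $u(0,\mu_t)\to0$ by \eqref{ureg}. By Theorem \ref{thm:centered}, $\nabla u=\nabla v$.

\underline{\textbf{Uniqueness.}}
By Theorem \ref{thm:centered}, $\lambda$ and $Z$ are unique, and two solutions differ by a function of $\mu$ that is constant along orbits. The condition $u(0,\mu_t)\to0$ forces this function to vanish.

\underline{\textbf{Necessity.}}
The driver $f=\omega(\W(\mu,\mu^*))$ satisfies \HW, with $v=0$ and $\Lambda=f$. Condition \eqref{cobound} at $\mu^*$ gives $\lambda=0$, and at $\mu$ it then gives \eqref{crit}. This proves part 2 and the first equivalence in part 3. For the same driver, $A_T(\mu)=u(0,\mu)-u(0,\mu_T)$. So if $|u|\le CV$, the integral in \eqref{crit} is at most $CV(0,\mu)$.

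Conversely, suppose that $D$ is bounded on bounded sets. Let $n=\lceil c^{-1}\log V(0,\mu)\rceil$. By \eqref{lyap}, $\mu_n$ lies in a fixed bounded set. Thus $D(\mu)\le n+D(\mu_n)\le CV(0,\mu)$, and \eqref{ubound} gives $|u|\le CV$.
\end{proof}

\begin{rmq}\label{rmq:DR}
When $\sigma$ is uniformly elliptic, the strong and weak dissipativity assumptions of \cite{DR} imply \HS, with $r=2$ and $r=1$ respectively. Their data satisfy \eqref{reg} with $\omega=\omega_\epsilon$, and their flows satisfy $\W(\mu_t,\mu'_t)\le Ce^{-\gamma t}\W(\mu,\mu')$, so that $D(\mu,\mu')\le C\W(\mu,\mu')^\epsilon$. Theorem \ref{thm:main} then gives existence and uniqueness with $|u|\le CV$ and no restriction on $K$. The solution is $\mathscr C^1$ in $x$ and locally $\epsilon$-H\"older in $\mu$, whereas \cite{DR} obtains the exponent $\epsilon/2$ in the weak regime. For such flows, H\"older continuity of $f$ can be relaxed to the Dini condition $\int_0^1\omega(s)\dd s/s<\infty$. By part 2, applied to the flow of Example \ref{ex:rate}, this condition is optimal.

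Two points of \cite{DR} are not recovered. Our regularity estimates carry a weight of degree $q+1$ instead of $q$ or $q+\frac12$. We also do not treat the strongly dissipative case in which $\sigma$ is invertible but not uniformly elliptic.
\end{rmq}

\section{Long-time behavior of McKean--Vlasov BSDEs}\label{sec:ltb}

In this section $g$ is Borel with $|g|\le MV$, so that $Y_0^{T,x,\mu}=S_Tg(x,\mu)$, and $\mu^*$ is an invariant measure.

\begin{lem}\label{lem:cont}
Assume \HW{} and $g\in\mathscr C_\omega$. For each integer $n\ge0$, the functions $\av{S_ng}$ and $A_n$ are continuous on bounded subsets of $\Pp$.
\end{lem}

\begin{proof}
Let $\nu^j\to\nu$ in a bounded set. By Proposition \ref{prop:stab} and \eqref{sync},
\[
\sup_x\frac{|S_ng(x,\nu^j)-S_ng(x,\nu)|}{1+|x|^{q+1}}\longrightarrow0 .
\]
The function $S_ng(\cdot,\nu)$ is continuous with growth of order $q+1<p$, so $\int S_ng(\cdot,\nu)\dd(\nu^j-\nu)\to0$. This proves the claim for $\av{S_ng}$. By \eqref{Alim}, $A_n(\mu)$ is the limit of $\av{S_{k+n}0}(\mu)-\av{S_k0}(\mu_n)$ as $k\to\infty$, uniformly on bounded sets.
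\end{proof}

\begin{thm}[Expansion for an arbitrary flow]\label{thm:ltb0}
Assume \HS{} and \HO. There are functions $\ell_T$ on $\Pp$ with $|\ell_T(\mu)|\le CV(0,\mu)$ such that
\begin{align}
\Big|Y_0^{T,x,\mu}-\int_0^T\Lambda(\mu_t)\dd t-v(x,\mu)-\ell_T(\mu)\Big|&\le CV(x,\mu)e^{-\kappa T},&&T\ge0,\label{exp0}\\
|\nabla S_Tg(x,\mu)-\nabla v(x,\mu)|+|Z_0^{T,x,\mu}-\bar\zeta(x,\mu)|&\le CV(x,\mu)e^{-\kappa T},&&T\ge1.\label{expZ}
\end{align}
There is $\ell^*\in\R$ with $|\ell_T(\mu^*)-\ell^*|\le Ce^{-\kappa T}$. If moreover \HW{} holds, $g\in\mathscr C_\omega$ and $\mu_t\to\mu^*$ at any speed, then $\ell_T(\mu)\to\ell^*$.
\end{thm}

\begin{proof}
Put $\ell_T=\av{S_Tg-S_Tv}=\av{S_Tg}-A_T$. Its bound follows from \eqref{lip}. Estimate \eqref{exp0} follows from Lemma \ref{lem:harris} and \eqref{oscnorm}. By \eqref{smooth},
\[
\|\nabla(S_Tg-S_Tv)\|_\mu\le C\osc_{\mu_1}(S_{T-1}g-S_{T-1}v)\le Ce^{-\kappa T},
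\]
which gives \eqref{expZ} for the continuous version of $Z$ in Lemma \ref{lem:S}.

For $s\le T$, apply \eqref{lip} with horizon $T-s$ to $S_sg$ and $S_sv+\ell_s$, use \eqref{exp0}, and integrate against $\mu$. This gives
\[
|\ell_T(\mu)-\ell_s(\mu_{T-s})|\le CV(0,\mu)e^{-\kappa s}.
\]
For $\mu=\mu^*$ we obtain the existence of $\ell^*$ and the rate. For the last claim take $s$ an integer, let $T\to\infty$ using Lemma \ref{lem:cont}, and then let $s\to\infty$.
\end{proof}

The driver used for necessity in Theorem \ref{thm:main} observes the law directly. The next theorem shows that drivers which ignore the law already force the flow to converge.

\begin{thm}[LTB 1]\label{thm:ltb1}
Assume \HS{} and let $\mu\in\Pp$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\frac1T\int_0^T\W(\mu_t,\mu^*)\dd t\to0$.
\item[(b)] $Y_0^{T,x,\mu}/T\to\Lambda(\mu^*)$ for all $x$ and $g$, every modulus $\omega$ and every driver satisfying \HW.
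\item[(c)] $Y_0^{T,0,\mu}/T\to\Lambda(\mu^*)$ for $g=0$ and every globally Lipschitz driver $f=f(x,z)$.
\end{enumerate}
Moreover, if $Y_0^{T,0,\mu}-\Lambda(\mu^*)T$ is bounded in $T$ for each driver in (c), then $\mu_t\to\mu^*$. In particular, if the EBSDE is solvable on $\Pp$ for all these drivers, then $\mu^*$ attracts every initial law.
\end{thm}

\begin{proof}
By \eqref{lip}, $|S_Tg-S_T0|\le CV$, and by \eqref{exp0}, $|S_T0(x,\mu^*)-\Lambda(\mu^*)T|\le CV(x,\mu^*)$. Proposition \ref{prop:stab}, \eqref{slow} and Jensen's inequality then give
\[
\Big|\frac{Y_0^{T,x,\mu}}T-\Lambda(\mu^*)\Big|\le CV(x,\mu)\Big(\frac1T+\omega\Big(\frac1T\int_0^T\W(\mu_t,\mu^*)\dd t\Big)\Big).
\]
So (a) implies (b). Taking $\omega=\omega_1$ shows that (b) implies (c). We prove the rest in four steps, writing $b^*=b(\cdot,\mu^*)$ and $\sigma^*=\sigma(\cdot,\mu^*)$.

\emph{Step 1: test drivers.} For $\psi\in\mathscr C_c^\infty(\R^d)$ consider the Lipschitz drivers
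\[
f^0(x)=-\mathcal L_{\mu^*}\psi(x),\qquad f^1(x,z)=f^0(x)+|z-\nabla\psi(x)\sigma^*(x)|,
\]
and mark the associated objects with the same superscripts. By It\^o's formula, $\psi$ solves both EBSDEs on $\{\mu^*\}$ with $\lambda=0$. So $\Lambda^0(\mu^*)=\Lambda^1(\mu^*)=0$ by \eqref{cobound}. For every $\nu$,
\[
\Lambda^1(\nu)-\Lambda^0(\nu)=\int|\bar\zeta^1(x,\nu)-\nabla\psi(x)\sigma^*(x)|\,\nu(\mathrm dx)\ge0 .
\]
Thus $G_\psi=A^1_1-A^0_1$ is nonnegative. By Lemma \ref{lem:cont} it is continuous on bounded sets.

\emph{Step 2: if $G_\psi(\nu)=0$ for all $\psi$, then $b(\cdot,\nu)=b^*$ and $\sigma(\cdot,\nu)=\sigma^*$.} In this step $b$, $\sigma$ and $a=\sigma\sigma^\top$ are evaluated at $(x,\nu_t)$, with $t\in(0,1)$. Let $a^*=\sigma^*\sigma^{*\top}$ and $N=\sigma^*\sigma^{-1}$. The matrix $N$ is invertible, continuous in $(t,x)$ and Lipschitz in $x$.

Let $U(t,x)=S^1_{1-t}v^1(x,\nu_t)$, so that $\nabla U\sigma=\bar\zeta^1(x,\nu_t)$. By ellipticity and the support theorem \cite{SV}, $\nu_t$ has full support for $t>0$. Since $\nabla U$ is continuous, $G_\psi(\nu)=0$ implies $\nabla U\sigma=\nabla\psi\,\sigma^*$ everywhere. Equation \eqref{pde} then reads $\partial_tU+\mathcal L_{\nu_t}U=\mathcal L_{\mu^*}\psi$. Therefore
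\begin{equation}\label{form}
\nabla U=\nabla\psi\,N,\qquad\partial_tU=\frac12\sum_{j,l}(a^*-Na)_{jl}\,\partial_{jl}\psi+\nabla\psi\,B,
\end{equation}
where $B$ is locally bounded and does not depend on $\psi$. These relations are linear. Treating real and imaginary parts separately, we obtain a function $U$ satisfying \eqref{form} for complex-valued $\psi$ as well.

Take $\chi\in\mathscr C_c^\infty((0,1)\times\R^d)$, a row vector $\xi\ne0$ and an integer $n$. Choose $\psi(x)=e^{\mathrm in\xi x}$ near the projection of the support of $\chi$, and put $\vartheta=\chi e^{-\mathrm in\xi x}$. Weak derivatives commute, so
\[
\iint\partial_jU\,\partial_l\vartheta=\iint\partial_lU\,\partial_j\vartheta,\qquad
\iint\partial_tU\,\partial_j\vartheta=\iint\partial_jU\,\partial_t\vartheta .
\]
By \eqref{form}, all four integrals are polynomials in $n$. Compare the coefficients of $n^2$ in the first identity and of $n^3$ in the second. Since $\chi$ is arbitrary, we find
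\[
(\xi N)_j\,\xi_l=(\xi N)_l\,\xi_j,\qquad\xi(a^*-Na)\xi^\top=0 .
\]
The first relation says that $\xi N$ is parallel to $\xi$ for every $\xi$. So $N=\alpha I_d$ for a scalar function $\alpha\ne0$, and $a^*=\alpha^2a$. The second relation now gives $\alpha^2=\alpha$. Hence $\alpha=1$ and $\sigma=\sigma^*$.

It follows that $U-\psi$ depends only on $t$, and its derivative is $\nabla\psi\,(b^*-b)$. This expression vanishes for $x$ outside the support of $\psi$, hence for all $x$. As $\psi$ is arbitrary, $b=b^*$. Letting $t\to0$ proves the claim.

\emph{Step 3: let $\K$ be a nonempty, compact, bounded set with $\{\nu_t:\nu\in\K\}=\K$ for all $t$. If every $G_\psi$ vanishes on $\K$, then $\K=\{\mu^*\}$.} Let $\nu\in\K$ and $T>0$, and write $\nu=\nu'_T$ with $\nu'\in\K$. By Step 2, $X^{x,\nu'}=X^{x,\mu^*}$ for all $x$. For bounded Borel $h$, Lemma \ref{lem:harris} with $f=0$ gives
\[
|\nu(h)-\mu^*(h)|=\Big|\int P_Th(x,\mu^*)\,(\nu'-\mu^*)(\mathrm dx)\Big|\le C_{\K}\,e^{-\kappa T}\sup|h| .
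\]
Letting $T\to\infty$, we get $\nu=\mu^*$.

\emph{Step 4: conclusion.} Assume (c). By \eqref{exp0},
\[
\int_0^TG_\psi(\mu_t)\dd t\le A^1_{T+1}(\mu)-A^0_{T+1}(\mu)=o(T).
\]
The measures $\frac1T\int_0^T\delta_{\mu_t}\dd t$ live on the closure of the orbit, which is compact and bounded. Let $\Pi$ be a limit point. It is invariant under the flow, so its support $\K$ is mapped onto itself by the flow. Moreover $\int G_\psi\dd\Pi=0$, so every $G_\psi$ vanishes on $\K$. By Step 3, $\Pi=\delta_{\mu^*}$. This proves (a).

If $Y_0^{T,0,\mu}-\Lambda(\mu^*)T$ is bounded for each driver, then $\int_0^\infty(\Lambda^1-\Lambda^0)(\mu_t)\dd t<\infty$, so $G_\psi(\mu_t)\to0$. Step 3, applied to the set of limit points of $(\mu_t)$, gives $\mu_t\to\mu^*$. The last assertion follows from \eqref{cobound} and \eqref{exp0}.
\end{proof}

We turn to the speed of convergence. Assume \HW{} and $g\in\mathscr C_\omega$, take $(u,\lambda)$ from Theorem \ref{thm:main}, and put
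\[
\ell=\ell^*+v(0,\mu^*),\qquad w_T=S_Tg-\lambda T-u-\ell,\qquad\rho(T)=\|w_T\|_{\mu^*}.
\]
Thus $\rho$ is the error for the classical BSDE obtained by freezing the law at $\mu^*$. By Theorem \ref{thm:ltb0}, $\rho(T)\le Ce^{-\kappa T}$.

\begin{thm}[LTB 2]\label{thm:ltb2}
Assume \HS, \HW{} and $g\in\mathscr C_\omega$. For all $x\in\R^d$ and $\mu\in\D_\omega$,
\begin{equation}\label{infconv}
|Y_0^{T,x,\mu}-\lambda T-u(x,\mu)-\ell|\le CV(x,\mu)\inf_{0\le s\le T}\big(\rho(s)+D(\mu_{T-s})\big),
\end{equation}
and the right side tends to $0$ as $T\to\infty$. If $\omega=\omega_\epsilon$, $\rho(s)=O(e^{-\kappa_*s})$ and $\W(\mu_t,\mu^*)=O(e^{-\gamma t})$ with $\kappa_*,\gamma>0$, then the right side is $O(e^{-\bar\eta T})$, where
\begin{equation}\label{rate}
\frac1{\bar\eta}=\frac1{\kappa_*}+\frac1{\epsilon\gamma}.
\end{equation}
\end{thm}

\begin{proof}
We have $w_{t+s}=S_t(S_sg-\lambda s)-S_t(u+\ell)$. By \eqref{lip},
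\begin{equation}\label{restart}
|w_{t+s}(x,\mu)|\le C\big(1+e^{-ct}V(x,\mu)\big)\|w_s\|_{\mu_t}.
\end{equation}
For $\nu\in\D_\omega$, Proposition \ref{prop:stab} and \eqref{ureg} give $|w_s(y,\nu)-w_s(y,\mu^*)|\le CV(y,\nu)D(\nu)$. Hence $\|w_s\|_\nu\le C(\rho(s)+D(\nu))$, and \eqref{infconv} follows. The choice $s=T/2$ shows that the bound tends to $0$. Under the additional assumptions, $D(\mu_t)=O(e^{-\epsilon\gamma t})$, and we take $s=\epsilon\gamma T/(\kappa_*+\epsilon\gamma)$.
\end{proof}

\begin{cor}\label{cor:exp}
Assume \HS{} and let $\omega=\omega_\epsilon$. The following are equivalent.
\begin{enumerate}
\item[(a)] There is $\gamma>0$ such that $\sup_{t\ge0}e^{\gamma t}\W(\mu_t,\mu^*)$ is bounded for $\mu$ in bounded sets.
\item[(b)] For every driver satisfying \HW{} and every $g\in\mathscr C_\omega$, the EBSDE has a solution on $\Pp$ with $|u|\le CV$, and \eqref{expo} holds for some $\ell\in\R$ and $C,\alpha>0$.
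\end{enumerate}
\end{cor}

\begin{proof}
Assume (a). By Theorem \ref{thm:main}, $|u|\le CV$, so $|w_0|\le CV$. Let $t_0=c^{-1}\log V(0,\mu)$. By \eqref{lyap}, $\mu_{t_0}$ lies in a fixed bounded set. For $\nu$ in that set, \eqref{infconv} gives $\|w_s\|_\nu\le Ce^{-\alpha s}$ with some $\alpha\in(0,c]$. With $t=t_0\wedge T$ we thus have $\|w_{T-t}\|_{\mu_t}\le Ce^{-\alpha(T-t)}$ and $1\le e^{-ct}V(x,\mu)$. So \eqref{restart} gives \eqref{expo}.

Assume (b). By Theorem \ref{thm:main}, $\mu_t\to\mu^*$ for all $\mu$. Take $f=0$ and $g=\omega(\W(\mu,\mu^*))$. Then $Y_0^{T,x,\mu}=\omega(\W(\mu_T,\mu^*))$ tends to $0$, so $\lambda=0$ and $u+\ell=0$. Estimate \eqref{expo} becomes $\omega(\W(\mu_T,\mu^*))\le CV(0,\mu)e^{-\alpha T}$. Since $\sup_T\W(\mu_T,\mu^*)$ is bounded on bounded sets, (a) holds with $\gamma=\alpha/\epsilon$.
\end{proof}

In the following examples, $m(\mu)=\int x\,\mu(\mathrm dx)$.

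\begin{ex}[The rate \eqref{rate} is optimal]\label{ex:rate}
Let $\kappa_*,\gamma>0$ and $\epsilon\in(0,1]$ be arbitrary. In dimension one, take
\[
b(x,\mu)=-\kappa_*x+(\kappa_*-\gamma)m(\mu),\quad\sigma=1,\quad f(x,\mu,z)=\min\big(z,\omega_\epsilon(|m(\mu)|)\big),\quad g(x,\mu)=x .
\]
These data also satisfy the strong dissipativity assumptions of \cite{DR}. We have $\mu^*=\mathcal N(0,\frac1{2\kappa_*})$. Since $f$ vanishes at $z=0$, we have $u=0$ and $\lambda=0$. For every initial law, $Z_t^{T,x,\mu}=e^{-\kappa_*(T-t)}$. At $\mu^*$ this gives $S_Tg(x,\mu^*)=e^{-\kappa_*T}x$, so $\ell=0$ and $\rho(T)=O(e^{-\kappa_*T})$. For $\mu=\mathcal N(1,\frac1{2\kappa_*})$ we have $\W(\mu_t,\mu^*)=m(\mu_t)=e^{-\gamma t}$, and
\[
Y_0^{T,1,\mu}=e^{-\gamma T}+\int_0^T\min\big(e^{-\kappa_*(T-t)},e^{-\epsilon\gamma t}\big)\dd t\sim\frac{e^{-\bar\eta T}}{\bar\eta}.
\]
So the BSDE can converge strictly more slowly than both the law and the frozen BSDE.
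\end{ex}

\begin{ex}[Global attraction is not enough]
Let $\sigma=I_d$ and $b(x,\mu)=-x+F(m(\mu))$, with $F$ bounded and Lipschitz. Then \HS{} holds, $m_t=m(\mu_t)$ solves $\dot m=F(m)-m$, and $\W(\mu_t,\mathcal N(m_t,\frac12I_d))=O(e^{-t})$. For $f=x_1$ and $g=0$ we have $Y_0^{T,x,\mu}=\int_0^T(m_t)_1\dd t+O(1)$.

Take $d=1$ and $F=\tanh$. There is a single invariant measure, and it attracts every initial law. If $m_0>0$, then $\frac{\mathrm d}{\mathrm dt}m_t^{-2}\to\frac23$, so $Y_0^{T,x,\mu}\sim\sqrt{6T}$. The EBSDE therefore has no solution on any stable set containing $\mu$.

In higher dimension, $F(m)-m$ can be any Lipschitz vector field on a large ball. Near an attracting heteroclinic cycle, time averages can fail to converge \cite{Ga}. For a suitable coordinate as driver, $Y_0^{T,x,\mu}/T$ then has no limit. Theorems \ref{thm:centered} and \ref{thm:ltb0} still apply in both cases.
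\end{ex}

\begin{ex}[The double well]
Let $d=1$ and $b(x,\mu)=x-x^3-\theta(x-m(\mu))$, with $\theta>0$ and constant $\sigma>0$. Then \HS{} holds for all $\theta$ and $\sigma$. There is a critical value $\sigma_c(\theta)$ with the following properties, see \cite[Proposition 1 and the surrounding discussion]{MR}. For $\sigma>\sigma_c$, every orbit converges exponentially in $\W_2$ to the unique invariant measure. For $\sigma<\sigma_c$, there are three invariant measures, and each of the two non-symmetric ones attracts a $\W_2$-neighborhood exponentially.

For H\"older data, Theorems \ref{thm:main} and \ref{thm:ltb2} therefore give existence, uniqueness and exponential convergence for all initial laws whenever $\sigma>\sigma_c$. For $\sigma<\sigma_c$ they give the same on the whole basin of attraction of each non-symmetric state. In that case there is no solution on $\Pp$ for $f=x$, because $\Lambda=m$ takes different values at these two states.
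\end{ex}

\section{Application to an optimal ergodic control problem}\label{sec:ocp}

We consider the partial McKean--Vlasov control problem of \cite[Section 5]{DR}. Let $\mathscr A\subset\R^k$ be compact and $R\in\R^{d\times k}$. Let $L$ and $g$ be Borel, with $|L(x,\mu,a)|+|g(x,\mu)|\le MV(x,\mu)$. A control is a progressively measurable $\mathscr A$-valued process $\mathbf a=(a_t)$, and its costs are
\[
J^T(x,\mu,\mathbf a)=\E^{R\mathbf a}\Big[\int_0^TL(X_t^{x,\mu},\mu_t,a_t)\dd t+g(X_T^{x,\mu},\mu_T)\Big],\qquad J=\limsup_{T\to\infty}\frac{J^T}T .
\]
Assume that the infimum in $f(x,\mu,z)=\inf_{a\in\mathscr A}\{L(x,\mu,a)+zRa\}$ is attained at $a=\varphi(x,\mu,z)$, for a Borel function $\varphi$. Then $f$ satisfies \HO{} with $K=\sup_{\mathscr A}|Ra|$. The ergodic problem can be solved even when the EBSDE cannot.

\begin{thm}
Assume \HS{} and let $\bar a_t=\varphi\big(X_t^{x,\mu},\mu_t,\bar\zeta(X_t^{x,\mu},\mu_t)\big)$.
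\begin{enumerate}
\item For every $T$, $J^T(x,\mu,\bar{\mathbf a})\le\inf_{\mathbf a}J^T(x,\mu,\mathbf a)+CV(x,\mu)$. The control $\bar{\mathbf a}$ minimizes $J$, and the minimum is $\limsup_{T\to\infty}\frac1T\int_0^T\Lambda(\mu_t)\dd t$.
\item The control $\bar a^T_t=\varphi(X_t^{x,\mu},\mu_t,Z_t^{T,x,\mu})$ minimizes $J^T$, and the minimum is $Y_0^{T,x,\mu}$. If $\varphi$ is Lipschitz in $z$, uniformly in $(x,\mu)$, then $|\bar a_0^T-\bar a_0|\le CV(x,\mu)e^{-\kappa T}$ for $T\ge1$.
\end{enumerate}
\end{thm}

\begin{proof}
Take expectations in \eqref{centered} under $\P^{R\mathbf a}$. With $X=X^{x,\mu}$ and $Z_t=\bar\zeta(X_t,\mu_t)$, we get
\begin{align*}
J^T(x,\mu,\mathbf a)={}&A_T(\mu)+v(x,\mu)+\E^{R\mathbf a}\big[(g-v)(X_T,\mu_T)\big]\\
&+\E^{R\mathbf a}\int_0^T\big(L(X_t,\mu_t,a_t)+Z_tRa_t-f(X_t,\mu_t,Z_t)\big)\dd t .
\end{align*}
The second and third terms are bounded by $CV(x,\mu)$, by \eqref{lyap}. The last integrand is nonnegative and vanishes for $\mathbf a=\bar{\mathbf a}$. This proves part 1. The same computation with \eqref{bsde} identifies the minimum of $J^T$, and \eqref{expZ} gives the last estimate.
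\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:S}]
Fix $\mu$ and $T$. Write $X=X^{x,\mu}$, and let $P_{t,s}$ be the transition operators of \eqref{dec}. By \eqref{lyap} and \cite{PP}, equation \eqref{bsde} has a unique square integrable solution.

\emph{Step 1: the linear equation.} Let $\phi$ and $F$ be Borel, with $|\phi(x)|+\sqrt{T-s}\,|F(s,x)|$ bounded by a multiple of $1+|x|^{q+1}$. Put
\[
U(t,\cdot)=P_{t,T}\phi+\int_t^TP_{t,s}F(s,\cdot)\dd s .
\]
Then $U\in W^{1,2}_{n,\mathrm{loc}}([0,T)\times\R^d)$ for all $n<\infty$, $U$ and $\nabla U$ are continuous, and $\partial_tU+\mathcal L_{\mu_t}U+F=0$ a.e. This is classical, since the coefficients are continuous and uniformly elliptic, and we recall the argument. For bounded Lipschitz data, $U$ is continuous. On each cylinder, the Dirichlet problem with boundary values $U$ has a strong solution \cite[Chapter VII]{Li}. It coincides with $U$ by the strong Markov property and the It\^o--Krylov formula \cite[Section 2.10]{Kr}. The interior $W^{1,2}_n$ estimates involve only local bounds on $U$ and $F$. The claim thus extends to Borel data by a monotone class argument and truncation.

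\emph{Step 2: a fixed point.} For Borel $\xi:[0,T)\times\R^d\to\R^{1\times d}$ and $\alpha>0$, let
\[
\mathcal N(\xi)=\sup_{t<T}e^{-\alpha(T-t)}\sqrt{T-t}\,\|\xi(t,\cdot)\|_{\mu_t}.
\]
If $\mathcal N(\xi)<\infty$, let $U^{h,\xi}$ be given by Step 1 with $\phi=h(\cdot,\mu_T)$ and $F(s,x)=f(x,\mu_s,\xi(s,x)\sigma(x,\mu_s))$. By \eqref{grad}, $\mathcal N(\nabla U^{0,0})\le C_T$ and
\[
\mathcal N(\nabla U^{h,\xi}-\nabla U^{h',\xi'})\le C_T\|h-h'\|_{\mu_T}+C_T\,\mathcal N(\xi-\xi')\sup_{\tau\le T}\sqrt\tau\int_0^\tau\frac{e^{-\alpha(\tau-s)}}{\sqrt{s(\tau-s)}}\dd s ,
\]
where $C_T$ does not depend on $\mu$ or $\alpha$. Splitting the integral at $\tau/2$ shows that the supremum is $O(\alpha^{-1/2})$. For large $\alpha$, the map $\xi\mapsto\nabla U^{h,\xi}$ is therefore a contraction with ratio $\frac12$. Call its fixed point $\xi^h$, and put $U=U^{h,\xi^h}$. Then $U$ solves \eqref{pde}, and
\begin{equation}\label{fix}
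\mathcal N(\xi^0)\le2C_T,\qquad\mathcal N(\xi^h-\xi^{h'})\le2C_T\|h-h'\|_{\mu_T}.
\end{equation}
By \eqref{sync}, the law of $X_t^{x,\mu}$ is continuous in $(t,x,\mu)$. So the Picard iterates starting from $0$, and hence $U$, are Borel in all variables including $\mu$.

\emph{Step 3: identification.} By the Markov property, $U(t,X_t)+\int_0^tF(s,X_s)\dd s$ is the martingale closed by the square integrable variable $h(X_T,\mu_T)+\int_0^TF(s,X_s)\dd s$. By the It\^o--Krylov formula on $[0,T)$, its integrand is $\nabla U(t,X_t)\sigma(X_t,\mu_t)$. This identifies the solution of \eqref{bsde}, and gives $U(0,\cdot)=S_Th(\cdot,\mu)$.

The restriction of $\xi^h$ to $[t,T)$ is, after a time shift, the fixed point for the law $\mu_t$ and the horizon $T-t$. Hence $U(t,\cdot)=S_{T-t}h(\cdot,\mu_t)$. Uniqueness for the BSDE on $[0,t]$ then gives $S_T=S_tS_{T-t}$. Adding a function of $\mu$ to $h$ does not change $\nabla S_1h$, so \eqref{smooth} follows from \eqref{fix} with $T=1$ and \eqref{oscnorm}.

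\emph{Step 4: linearization.} Let $(Y,Z)$ and $(Y',Z')$ be the solutions for $h$ and $h'$, and set
\[
\beta_s=\frac{f(X_s,\mu_s,Z_s)-f(X_s,\mu_s,Z'_s)}{|Z_s-Z'_s|^2}(Z_s-Z'_s)^\top\mathbf 1_{Z_s\ne Z'_s}.
\]
Then $|\beta|\le K$ and $\mathrm d(Y-Y')=(Z-Z')(\mathrm dW-\beta\dd s)$. The Girsanov density is square integrable, so $\E^\beta\big[(\int_0^T|Z-Z'|^2\dd s)^{1/2}\big]<\infty$ and $Y-Y'$ is a $\P^\beta$-martingale. Together with \eqref{lyap}, this proves part 2. Linearizing around $z=0$ in the same way gives $S_t0(x,\mu)=\E^\beta\int_0^tf(X_s,\mu_s,0)\dd s$. Hence $\|S_t0\|_\mu\le Ct$, and $S_t$ maps $\mathscr B$ into itself.
\end{proof}

\end{document}
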